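\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newtheorem{thm}{\bf Theorem}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{defi}[thm]{\bf Definition}
\newtheorem{rmq}[thm]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Hyperbolic fronts driven by growth:\\ convergence at the light cone in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long time behaviour of the reaction-telegraph equation, a hyperbolic version of the Fisher-KPP equation, when growth is faster than the relaxation of the flux. The traveling front with minimal speed is then discontinuous and moves at the characteristic speed. We prove that, in any space dimension, it attracts every solution issued from a nonzero compactly supported density with values in $[0,1]$ and zero flux. The front sits exactly on the light cone of the initial support. There is no logarithmic delay, and the shift in each direction is the support function of the initial datum. The equation has no comparison principle and does not preserve positivity, so the proof relies on energy estimates. In dimension one we also obtain global stability in uniform norm, including the transition case, with an exponential rate for step-like data beyond the transition.
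\end{abstract}

\section{Introduction}

This work is about invasion fronts in the reaction-telegraph equation
\begin{equation}\label{tele}
\e^2\partial_{tt}\rho+\left(1-\e^2F'(\rho)\right)\partial_t\rho-\Delta\rho=F(\rho)\,,\quad t>0\,,\quad x\in\R^d\,.
\end{equation}
It models a population of density $\rho$ which reproduces according to $F$ and disperses at the finite speed $\e^{-1}$ \cite{DO,Hadeler,Fedotov}. We measure lengths in units of $\e^{-1}$, we set $\mu=\e^{-2}$, and we use the first order form
\begin{equation}\label{sys}
\partial_t\rho+\nabla\cdot j=F(\rho)\,,\qquad \partial_tj+\nabla\rho=-\mu j\,.
\end{equation}
The growth term is of KPP type:
\begin{equation}\label{H1}
F(\rho)=\rho\,g(\rho)\ \text{ for }\rho\geq0\,,\qquad g\in\mathcal C^1([0,\infty))\,,\quad g'<0\,,\quad g(1)=0\,.
\end{equation}
Solutions may change sign when $d\geq2$ \cite{HS}, so $F$ must be prescribed on the whole line. We assume that it is restoring there:
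\begin{equation}\label{H2}
F\text{ is Lipschitz on }\R\,,\qquad F\geq0\ \text{ on }(-\infty,0]\,,\qquad\liminf_{\rho\to-\infty}F(\rho)/|\rho|>0\,.
\end{equation}
Every uniformly concave $F\in\mathcal C^3([0,1])$ with $F(0)=F(1)=0$ has such an extension. A typical example is $F(\rho)=|\rho|(1-\rho)$ on $[-2,2]$, continued along its tangent lines.

For $d=1$, the functions $f^\pm=(\rho\pm j)/2$ are the densities of run-and-tumble particles moving to the right and to the left:
\begin{equation}\label{kin}
\partial_tf^\pm\pm\partial_xf^\pm=\frac\mu2(f^\mp-f^\pm)+\frac12F(\rho)\,.
\end{equation}
This system is cooperative only where $F'(\rho)\geq-\mu$. For logistic growth this fails near $\rho=1$ as soon as $\e>1$.

\bigskip

Let us recall the picture for the Fisher-KPP equation $\partial_t\rho-\Delta\rho=F(\rho)$ \cite{Fisher,KPP,AW}. Solutions with compactly supported data converge to the front of minimal speed, located at
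\[
|x|=2\sqrt{F'(0)}\,t-\frac{d+2}{2\sqrt{F'(0)}}\log t+s_\infty(x/|x|)\,.
\]
The logarithmic delay is due to Bramson \cite{Bramson} and G\"artner \cite{Gartner}. The convergence with an angle-dependent shift is due to Roquejoffre, Rossi and Roussier-Michon \cite{RRR}. A logarithmic delay also occurs in a transport model with a nonlocal boundary condition \cite{FRZ}.

Less is known about \eqref{tele}. Hadeler \cite{Hadeler} constructed fronts when the damping $1-\e^2F'$ is positive. Fronts of wave equations with constant damping were studied by Gallay and Raugel \cite{GR}, and by Gallay and Joly \cite{GJ} in the bistable case. Bouin, Calvez and Nadin \cite{BCN} identified the minimal speed of \eqref{tele} for $d=1$ and every $\e$. In the \emph{parabolic regime} $\e^2F'(0)<1$ the minimal front is smooth, and they proved that it is locally stable. In the \emph{hyperbolic regime} $\e^2F'(0)\geq1$ it travels at the characteristic speed, and it is discontinuous if $\e^2F'(0)>1$. There they obtained linear stability only, for perturbations with the same support as the front, and observed convergence numerically.

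Later works concern mostly models with a comparison principle. Continuous velocities are treated in \cite{BCN2}. Henderson and Souganidis \cite{HS} showed that \eqref{tele} loses positivity in higher dimensions, and studied a kinetic model there instead. Cooperative two-velocity systems also arise from branching processes \cite{Ratanov}, and for one of them the discontinuous front and the absence of delay are described in the physics paper \cite{LM}. We are not aware of any proof of convergence to the front of \eqref{tele} in the hyperbolic regime, even for $d=1$.

\bigskip

In this work we prove this convergence, for large data and in any dimension. Assume $F'(0)\geq\mu$, and set
\[
H(\rho)=\mu\rho-F(\rho)\,,\qquad k(\rho)=\mu-g(\rho)\,.
\]
Let $\theta\in[0,1)$ be the root of $k$. It is positive exactly when $F'(0)>\mu$. We write the minimal front of \cite{BCN} as a function of the depth $y$ behind its edge. It is given by $\nu(y)=0$ for $y\leq0$ and
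\begin{equation}\label{front}
y=\int_\theta^{\nu(y)}\frac{H'(u)}{\mu F(u)}\,du\quad\text{for }y>0\,,\qquad J(y)=\frac{F(\nu(y))}{\mu}\,.
\end{equation}
Thus $\nu$ jumps from $0$ to $\theta$ and then increases to $1$, exponentially fast. The function $J$ is the flux of the front.

\begin{thm}[Convergence at the light cone]\label{thm1}
Let $d\geq1$. Assume \eqref{H1}, \eqref{H2} and $\e^2F'(0)>1$. Let $(\rho,j)$ solve \eqref{sys} with data $(\rho_0,0)$, where $0\leq\rho_0\leq1$ is measurable, with nonempty compact essential support $S$. Then
\[
\lim_{t\to\infty}\ \sup_{x_0\in\R^d}\int_{B(x_0,1)}\Big|\rho(t,x)-\nu\big(t-\dist(x,S)\big)\Big|^2+\Big|j(t,x)-J\big(t-\dist(x,S)\big)\frac x{|x|}\Big|^2dx=0\,.
\]
\end{thm}

Let $b(e)=\max_{x\in S}x\cdot e$ be the support function of $S$. The theorem implies that
\[
\rho(t,te+x)\longrightarrow\nu\big(b(e)-x\cdot e\big)\quad\text{in }L^2_{\rm loc}\,,\ \text{uniformly in }e\in\mathbb S^{d-1}\,.
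\]
Hence both parts of the Fisher-KPP delay disappear, the one-dimensional one and the one due to curvature. The shift does not depend on the size of $\rho_0$, and it determines the convex hull of $S$. No regularity is required from $S$, and $\rho_0$ may vanish to infinite order on its boundary.

In dimension one we can allow a nonzero flux, reach the transition and work in uniform norm. We set $\nu^\pm=(\nu\pm J)/2$.

\begin{thm}[Global stability in dimension one]\label{thm2}
Assume \eqref{H1} and $\e^2F'(0)\geq1$. Let $f^\pm$ solve \eqref{kin} with measurable data $0\leq f_0^\pm\leq1$. Suppose that $\rho_0=f_0^++f_0^-$ satisfies $\liminf_{x\to-\infty}\rho_0>0$, and that the supremum $b$ of its essential support is finite. Set $y=t+b-x$. Then $0\leq f^\pm\leq1$, and the following holds.
\begin{description}
\item[(a)] For every $\eta>0$, $f^\pm(t,x)-\nu^\pm(y)\to0$ as $t\to\infty$, uniformly in $|y|\geq\eta$.
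\item[(b)] If $\e^2F'(0)=1$, the convergence is uniform on $\R$.
\item[(c)] If $\e^2F'(0)>1$ and $f_0^+$ is bounded away from $0$ on a left neighbourhood of $b$, then $\|f^\pm(t,\cdot)-\nu^\pm(t+b-\cdot)\|_\infty\leq Ce^{-ct}$ for some $C,c>0$.
\end{description}
\end{thm}

Only the values of $F$ on $[0,2]$ matter in Theorem \ref{thm2}. It therefore applies to the logistic term $\rho(1-\rho)$ for all $\e\geq1$, and to the step datum simulated in \cite{BCN}.

\begin{rmq}
We do not treat the transition case $\e^2F'(0)=1$ when $d\geq2$, nor the parabolic regime. Our proof of Theorem \ref{thm1} gives no rate of convergence.
\end{rmq}

The main difficulty in Theorem \ref{thm1} is to show that a population appears immediately behind the light cone, in every direction. The solution has no sign. Moreover, a small mass does not imply a small amplitude, because thin spikes of height $\theta$ sustain themselves. We replace subsolutions by a functional of the form ``weighted mass minus weighted energy'', in the spirit of the second moment method for branching processes. Weighted energies were already the tool of \cite{GR,BCN}. Here the weight follows a backward light cone, and the functional cannot decrease while it is small.

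We use the following notion of solution.

\begin{defi}
A solution in Theorem \ref{thm1} is a pair $(\rho,j)\in\mathcal C([0,\infty);L^2(\R^d))$ satisfying \eqref{sys} in the sense of distributions. A solution in Theorem \ref{thm2} is a bounded solution of the Duhamel formulation of \eqref{kin} along characteristics, with data chosen to vanish for all $x\geq b$.
\end{defi}

Section \ref{sec:pre} collects some identities. Section \ref{sec:ign} contains the lower bound near the light cone. Theorem \ref{thm1} is proved in Section \ref{sec:conv}, and Theorem \ref{thm2} in Section \ref{sec:1d}.

\section{Preliminaries}\label{sec:pre}

We write $a_\pm=\max(\pm a,0)$. Integrals without a domain are over $\R^d$, at fixed time. In Sections \ref{sec:ign} and \ref{sec:conv} we work under the assumptions of Theorem \ref{thm1}, so that $\theta>0$.

\begin{lem}\label{lem:chord}
For $\nu\in[0,1]$ and $\rho\in\R$ we have $H(\rho)-H(\nu)=h\,(\rho-\nu)$, where $k(\nu)+c\min(\rho_+,1)\leq h\leq C$.
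\end{lem}

\begin{proof}
The upper bound is the Lipschitz property. If $\rho\geq0$, then $h=k(\nu)+\rho\,\frac{k(\rho)-k(\nu)}{\rho-\nu}$. We conclude with $k'\geq c$ if $\rho\leq2$, and with $k(\rho)-k(\nu)\geq k(2)-k(1)$ if $\rho\geq2$. If $\rho<0$, then $H(\rho)\leq\mu\rho$. Thus $h\geq\frac{k(\nu)\nu+\mu|\rho|}{\nu+|\rho|}\geq k(\nu)$, since $k(\nu)\leq\mu$.
\end{proof}

\subsection{The potential}

System \eqref{sys} is a Lipschitz perturbation of a unitary group on $L^2$. It has a unique global solution, which vanishes where $\dist(x,S)>t$. We introduce
\[
W(t,x)=\int_0^te^{-\mu(t-\tau)}\rho(\tau,x)\,d\tau\,,\qquad p=\partial_tW=\rho-\mu W\,.
\]
Then $j=-\nabla W$, so that $W\in\mathcal C(H^1)\cap\mathcal C^1(L^2)$. With $\Box=\partial_{tt}-\Delta$,
\begin{equation}\label{wave}
\Box W=-N\,,\qquad N=H(\rho)-\mu^2W\,.
\end{equation}
We write $|\partial W|^2=|\partial_tW|^2+|\nabla W|^2$.

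Two identities will be used. Both are justified by mollification in $x$. If $\Box Q=-N$ and $\omega$ is a Lipschitz weight, then
\begin{equation}\label{energy}
\frac d{dt}\,\frac12\int\omega|\partial Q|^2=\int\Big(-\omega N\partial_tQ+\frac12\partial_t\omega\,|\partial Q|^2-\partial_tQ\,\nabla\omega\cdot\nabla Q\Big)\,.
\end{equation}
If $\Omega$ has bounded second derivatives and $\psi=\mu\Omega-\partial_t\Omega$, then \eqref{sys} gives
\begin{equation}\label{dual}
\frac d{dt}\int\big(\psi\rho+\nabla\Omega\cdot j\big)=\int\Big(-\psi H(\rho)+(\mu^2\Omega-\Box\Omega)\rho\Big)\,.
\end{equation}
In \eqref{dual} the terms in $j$ have cancelled, because $\nabla\psi+\nabla\partial_t\Omega-\mu\nabla\Omega=0$.

\subsection{Planar coordinates}

Given a unit vector $e$, we set
\[
y=t+b(e)-x\cdot e\,,\qquad x'=x-(x\cdot e)e\,.
\]
The solution vanishes for $y<0$. Uniformly in $e$ and in bounded $x'$, we have
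\begin{equation}\label{dist}
\dist(x,S)=x\cdot e-b(e)+O\big(1/(x\cdot e)\big)\qquad\text{as }x\cdot e\to+\infty\,.
\end{equation}
The potential of the front is the Lipschitz function $W^0(y)=H(\nu(y))/\mu^2$. By \eqref{front} we have $(W^0)'=J$ and $J+\mu W^0=\nu$. Since $\Box W^0=0$, the pair $(\nu(y),J(y)e)$ solves \eqref{sys}. The difference $Q=W-W^0$ satisfies
\begin{equation}\label{Q}
\Box Q=-N\,,\qquad\rho-\nu=\partial_tQ+\mu Q\,,\qquad j-Je=-\nabla Q\,.
\end{equation}

\section{Ignition at the light cone}\label{sec:ign}

In this Section we show that the solution is of order one, on average, in arbitrarily thin boxes behind the light cone. It will be essential that $c_0$ and $R$ do not depend on the thickness $\ell$.

\begin{prop}\label{prop:ign}
There exist $c_0,R,\ell_0>0$, depending only on $F,\mu,d$, with the following property. For all $\ell\in(0,\ell_0]$ and $R'>0$ there is $t_0$ such that
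\[
\int_{\{0<y<\ell,\ |x'-x_0'|<R\}}|\partial W(t_*,x)|^2\,dx\geq c_0\,\ell
\]
for all $t_*\geq t_0$, all $e\in\mathbb S^{d-1}$ and all $x_0'\perp e$ with $|x_0'|\leq R'$.
\end{prop}

\begin{proof}
We shall choose, in this order, a small $\delta>0$, a large integer $K\geq1/\delta$, a small $V_*>0$, and finally $\ell_0$. We set $M=(K+1)/\delta$ and $\eta=\ell/5$, and we assume $\eta\leq\delta^2$. Until the last step, $c$ and $C$ depend only on $F,\mu,d$.

\paragraph{1- Construction of the weights.}
Let $s_0=M/\eta$, $T=t_*+s_0$ and $x_*=x_0'+(T+b(e)-\frac52\eta)e$. By \eqref{dist}, if $t_0$ is large,
\begin{equation}\label{xstar}
T-3\eta\leq\dist(x_*,S)\leq T-2\eta\,.
\end{equation}
For $0\leq t\leq t_*$ we set
\[
s=T-t\geq s_0\,,\qquad r=|x-x_*|\,,\qquad\zeta=s-r\,,\qquad\xi=\delta s\zeta\,.
\]
The solution vanishes for $\zeta>3\eta$. A dot denotes the time derivative at fixed $\zeta$. For a radial function $f$ we thus have $\partial_tf=\dot f-\partial_\zeta f$ and $\partial_rf=-\partial_\zeta f$.

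Let $\phi_0$ be the midpoint of $(\max(\theta,1/2),1)$. Define $\phi(t)$ by $\dot\phi=-H(\phi)/2$ and $\phi(0)=\phi_0$, and let $\beta=k(\phi)$. Then $\theta<\phi\leq\phi_0$, $0<\beta\leq k(\phi_0)<\mu$, $\dot\phi=-\beta\phi/2$ and $|\dot\beta|\leq C\beta$. Next, let
\[
\chi(\zeta)=\min\big(1,(2+\zeta/\eta)_+\big)\,,\qquad\Psi(\xi)=\begin{cases}e^{\xi}&\text{if }\xi\leq0\,,\\ e^{2\sqrt{1+\xi}-2}&\text{if }\xi\geq0\,.\end{cases}
\]
Our weights are
\[
\omega=s\,\phi^{-2-2\delta}\,\chi(\zeta)\,\Psi(\xi)\,,\qquad\Omega=\phi\int_{-\infty}^\zeta\omega\,d\zeta'\,.
\]
All the integrals below are carried by the shell $-2\eta<\zeta<3\eta$, and all pointwise bounds are meant there. We have
\begin{gather*}
\partial_\zeta\omega=\Lambda\omega\,,\qquad\Lambda=\lambda+\frac{\chi'}{\chi}\geq\lambda\,,\qquad\lambda=\frac{\delta s}{\sqrt{1+\xi_+}}\,,\\
\dot\omega=(\gamma+\beta)\omega\,,\qquad(\phi\omega)^{\displaystyle\cdot}=\Big(\gamma+\frac\beta2\Big)\phi\omega\,,\qquad\gamma=\delta\beta-\frac{1+\lambda\zeta}{s}\,.
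\end{gather*}
Set $\lambda_{\max}=\delta s$ and $\lambda_{\min}=\frac12\sqrt{\delta s/\eta}$. Since $\delta s\eta\geq K+1$,
\begin{equation}\label{lam}
\frac1{2\eta}\leq\lambda_{\min}\leq\lambda\leq\lambda_{\max}\,,\qquad\frac{\sqrt{\lambda_{\max}}}{\lambda_{\min}}=2\sqrt\eta\,,\qquad\frac1r\leq\frac2s\leq\frac{2\delta}\lambda\,.
\end{equation}
We introduce the rate $\sigma=\delta\beta+\delta\zeta_-+1/\lambda$. Since $\lambda^2\zeta_+/s\leq\delta$, we get
\begin{equation}\label{gam}
\delta\beta+\delta\zeta_--\frac{2\delta}\lambda\leq\gamma\leq\sigma\,,\qquad|\gamma|\leq2\sigma\leq C\delta\,.
\end{equation}
Let $I=\{\xi\geq-K\}$. On $I$ we have $\chi=1$ and $\omega\geq e^{-K}\lambda$. Outside $I$ we have $\delta\zeta_-\geq\delta K/\lambda\geq1/\lambda$. Finally,
\begin{equation}\label{Om}
\Omega\leq\frac\omega\lambda\,,\qquad|\dot\Omega|\leq C\Omega\,,\qquad|\ddot\Omega|\leq C(\beta+\eta)\Omega\,,\qquad\Omega\geq c\,\frac\omega\lambda\ \text{ on }I\,.
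\end{equation}
The first bound holds because $\lambda$ is nonincreasing in $\zeta$. The next two follow from $|\gamma|+|\dot\gamma|\leq C(\beta+\eta)$. For the last one, observe that on $(\zeta-1/\lambda,\zeta)$ we have $\chi=1$, and $\lambda$ varies at most by a factor $2$, because $\partial_\zeta(1/\lambda)\leq1/2$.

\paragraph{2- Derivation of the main estimate.}
Let $q=\partial_rW$, let $\nabla_\perp W$ be the tangential gradient, and set $\Xi=(p-q)^2+|\nabla_\perp W|^2$. With $\psi=\mu\Omega-\partial_t\Omega=\phi\omega+\mu\Omega-\dot\Omega$, we define
\[
L=\int(\psi\rho+\nabla\Omega\cdot j)=\int(\psi\rho+\phi\omega q)\,,\qquad E=\frac12\int\omega|\partial W|^2\,.
\]
We have $\Box\Omega=\ddot\Omega-(2\gamma+\beta-\frac{d-1}r)\phi\omega$. By \eqref{energy},
\[
\frac{dE}{dt}=\int\omega\Big(-pN+\frac{\gamma+\beta}2|\partial W|^2-\frac\Lambda2\Xi\Big)\,.
\]
Subtracting this from \eqref{dual} yields
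\begin{equation}\label{main}
\frac d{dt}(L-E)=\int\omega\Big(D+\frac\Lambda2\Xi+\gamma(2\phi\rho-\rho^2)\Big)+\mu^2\int\Omega\rho+\int\mathcal R\,,
\end{equation}
where $D=(\rho-\phi)(H(\rho)-\beta\rho)$ and
\[
\mathcal R=\omega\big(pN-\rho H(\rho)\big)-\omega(\gamma+\beta)\Big(\frac12|\partial W|^2-\rho^2\Big)-(\mu\Omega-\dot\Omega)H(\rho)-\Big(\ddot\Omega+\frac{d-1}r\phi\omega\Big)\rho\,.
\]

Let $A=\{|\rho-\phi|\leq\phi/4\}$. For $\rho\geq0$ we have $D=\rho(\rho-\phi)(k(\rho)-k(\phi))$. For $\rho<0$ we have $H(\rho)/\rho-\beta\geq\mu-k(\phi_0)>0$. Therefore
\begin{equation}\label{D}
D\geq c(\rho-\phi)^2\ \text{ on }A\,,\qquad D\geq c(|\rho|+\rho^2)\ \text{ outside }A\,.
\end{equation}
We define the gain
\[
\G_0=\int\omega\big(D+\Lambda\Xi+\sigma\ind_A\big)\,.
\]
By \eqref{D}, it satisfies $\int\omega\sigma(|\rho|+\rho^2)\leq C\G_0$.

Consider the quantity $\gamma(2\phi\rho-\rho^2)+\mu^2\rho\,\Omega/\omega$. Outside $A$ it is at least $-C\delta D$. On $A$ it is at least $c\sigma-C\delta/\lambda$. This follows from \eqref{gam} and from the inequality $\Omega/\omega+\delta\zeta_-\geq c/\lambda$, which holds both in $I$ and outside $I$.

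We turn to $\mathcal R$. Since $p=\rho-\mu W$ and $\frac12|\partial W|^2=p^2-p(p-q)+\frac12\Xi$,
\begin{equation}\label{quad}
\begin{aligned}
|pN-\rho H(\rho)|&\leq C|W|(|\rho|+|W|)\,,\\
\Big|\frac12|\partial W|^2-\rho^2\Big|&\leq C\Big(|\rho|\sqrt\Xi+\Xi+|W|(|\rho|+|W|)\Big)\,.
\end{aligned}
\end{equation}
By Young's inequality,
\[
C(|\gamma|+\beta)\big(|\rho|\sqrt\Xi+\Xi\big)\leq\frac\lambda4\Xi+C\frac{(|\gamma|+\beta)^2}{\lambda}\rho^2\,.
\]
The third term of $\mathcal R$ is at most $C\omega|H(\rho)|/\lambda$. On $A$ we have $|H(\rho)|\leq C(\beta+|\rho-\phi|)$, so that it is at most $\omega(D/4+C\beta/\lambda+C/\lambda^2)$ there. Because $\eta\leq\delta^2$, each of the quantities
\[
\frac{(|\gamma|+\beta)^2}\lambda\,,\qquad\frac{\beta+\eta}\lambda\,,\qquad\frac1{\lambda^2}\,,\qquad\frac1r
\]
is at most $C\delta\sigma$. Hence, apart from $|W|(|\rho|+|W|)$, the terms of $\mathcal R/\omega$ are bounded by $\frac14\Lambda\Xi+\frac14D+C\delta\sigma$ on $A$, and by $\frac14\Lambda\Xi+C\delta D$ outside $A$. We now fix $\delta$ small enough, and we obtain
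\begin{equation}\label{main2}
\frac d{dt}(L-E)\geq c\,\G_0-C\int\omega|W|(|\rho|+|W|)\,.
\end{equation}

\paragraph{3- Control of the potential.}
An integration by parts in $r$ gives $\int\Lambda\omega W^2=\int\omega(2Wq+\frac{d-1}rW^2)$. It follows that $\int\lambda\omega W^2\leq C\int\omega q^2/\lambda$. Since $q^2\leq C(\rho^2+W^2+\Xi)$ and $\lambda$ is large,
\begin{equation}\label{hardy}
\int\omega\Big(\lambda W^2+\frac{q^2}\lambda\Big)\leq C\G_0\,.
\end{equation}
In particular $\int\omega W^2\leq C\eta\,\G_0$. By \eqref{D} and the Cauchy-Schwarz inequality, $\int_{A^c}\omega|W||\rho|\leq C\sqrt\eta\,\G_0$. Since $\sigma\geq\delta K/\lambda$ outside $I$, we also have
\[
\int_{A\setminus I}\omega|W|\leq\Big(\int\lambda\omega W^2\Big)^{1/2}\Big(\int_{A\setminus I}\frac\omega\lambda\Big)^{1/2}\leq\frac{C\,\G_0}{\sqrt{\delta K}}\,.
\]
We fix $K$ large enough to absorb this term. For small $\eta$, the negative term in \eqref{main2} then reduces to $C\int_{A\cap I}\omega|W|$.

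We also need $L^1$ bounds on $W$. We have $\partial_tW_\pm\leq\rho_\pm$, $\partial_t\omega\leq-\Lambda\omega/2$ and $\partial_t\Omega\leq-\theta\omega/2$. Therefore
\[
\frac d{dt}\int(\omega W_-+\Omega W_+)\leq C\G_0-c\int\omega(\Lambda W_-+W_+)\,.
\]
We define, for a small constant $\alpha>0$,
\[
V=L-E-\alpha\int(\omega W_-+\Omega W_+)\,,\qquad\G=\G_0+\int\omega(\Lambda W_-+W_+)\,.
\]
The function $V$ is absolutely continuous, and
\begin{equation}\label{V}
\frac{dV}{dt}\geq c\,\G-C\int_{A\cap I}\omega|W|\,.
\end{equation}

We claim that $\mathcal M=\int\Lambda\omega|W|$ satisfies
\begin{equation}\label{M}
\mathcal M\leq C\Big(V+C\sqrt{\lambda_{\max}}\;\G\Big)\,.
\end{equation}
Indeed, $\int\omega q=\int(\Lambda-\frac{d-1}r)\omega W\geq\mathcal M-C\G$. Next, $\int\psi\rho\geq\int\phi\omega\rho-C\G$ by \eqref{Om}. Moreover $E\leq\int\omega\rho^2+C\G$, by \eqref{quad} and $|\rho|\sqrt\Xi\leq\rho^2/\lambda+\lambda\Xi$. Hence
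\[
V\geq\theta\mathcal M-\int\omega\rho(\rho-\phi)-C\G\,.
\]
By \eqref{D}, the last integral is at most $C\G+C(\int\omega D)^{1/2}(\int_A\omega)^{1/2}$. Since $\int_A\omega\leq\lambda_{\max}\G$, this proves \eqref{M}.

\paragraph{4- Control of the nonlinear contribution.}
We show that, for suitable $V_*$ and $\ell_0$,
\begin{equation}\label{barrier}
\frac{dV}{dt}\geq0\quad\text{at almost every time when }V\leq V_*\,.
\end{equation}
Suppose first that $\sqrt{\lambda_{\max}}\,\G\geq V_*$. Then \eqref{M} and \eqref{lam} give
\[
\int\omega|W|\leq\frac{\mathcal M}{\lambda_{\min}}\leq C\sqrt\eta\,\G\,,
\]
and \eqref{barrier} follows from \eqref{V} if $\eta$ is small.

Otherwise $\mathcal M\leq CV_*$. We cover the part of the shell lying in $I$, with bounded overlap, by cells $\mathcal C$. In the radial variable a cell is defined by $n\leq\log\Psi(\xi)\leq n+1$, for an integer $n\geq-K$. In the angular variable it is a spherical cap of radius $1/s$, or a point if $d=1$. On a cell, $\omega$ varies by a bounded factor and $\lambda$ is comparable to a constant $\lambda_{\mathcal C}$. The cell has radial length of order $1/\lambda_{\mathcal C}$ and transverse size of order one. After a radial dilation by $\lambda_{\mathcal C}$, it is uniformly bi-Lipschitz equivalent to a fixed cylinder.

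On this cylinder the embedding $H^1\subset L^2$ is compact. Hence, for every $\tau>0$, there is $C_\tau$ such that $\|f\|_2^2\leq\tau\|\nabla f\|_2^2+C_\tau\|f\|_1^2$ (Ehrling's lemma). In the original variables this reads
\[
\int_{\mathcal C}\lambda W^2\leq C\tau\int_{\mathcal C}\Big(\frac{q^2}\lambda+\lambda|\nabla_\perp W|^2\Big)+C_\tau\lambda_{\mathcal C}^2\Big(\int_{\mathcal C}|W|\Big)^2\,.
\]
Since $\omega\geq e^{-K}\lambda$ on $I$, we have $\lambda_{\mathcal C}^2\int_{\mathcal C}|W|\leq Ce^K\mathcal M\leq Ce^KV_*$. We multiply by the weight, sum over the cells and use \eqref{hardy}. This gives
\[
\int_I\lambda\omega W^2\leq\big(C\tau+C_\tau e^KV_*\big)\G\,.
\]
Finally, $\int_{A\cap I}\omega|W|\leq(\int_I\lambda\omega W^2)^{1/2}\G^{1/2}$. Choosing $\tau$ and then $V_*$ small, we deduce \eqref{barrier} from \eqref{V}.

\paragraph{5- Conclusion.}
At $t=0$ we have $W=0$, $p=\rho_0\in[0,1]$ and $\psi\geq(\phi_0-C\eta)\omega$. Since $\phi_0>1/2$, we get $V(0)\geq c\int\omega\rho_0$. By \eqref{xstar} there is $z\in S$ such that $\zeta\geq\eta$, and thus $\omega\geq T$, on $B(z,\eta)$. By compactness, $\inf_{z\in S}\int_{B(z,\eta)}\rho_0>0$. Hence $V(0)\geq V_*$ if $t_0$ is large, and \eqref{barrier} gives $V(t_*)\geq V_*$.

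From now on the constants may depend on $\delta,K,V_*$, which are fixed. At time $t_*$ we have $(x_*-x)\cdot e=s_0+y-\frac52\eta$. Therefore the set $\{y>0,\ r<s_0+2\eta\}$ is contained in the box
\[
B=\{0<y<\ell,\ |x'-x_0'|<R\}\,,\qquad R=3\sqrt M\,.
\]
On the shell we have $\xi\leq3\delta M$, so that $\omega\leq C/\eta$. Since $|B|\leq C\eta$,
\[
V_*\leq L\leq\frac C\eta\int_B(|\rho|+|\nabla W|)\leq\frac C{\sqrt\eta}\Big(\int_B\rho^2+|\nabla W|^2\Big)^{1/2}\,.
\]
As $W$ vanishes at $y=0$, we have $\int_BW^2\leq\ell^2\int_B|\nabla W|^2$. The result follows from $\rho=p+\mu W$.
\end{proof}

\section{Convergence to the front: Proof of Theorem \ref{thm1}}\label{sec:conv}

We prove convergence in a thin layer, then at any bounded depth, and finally in the interior of the cone. We use the planar coordinates and $Q=W-W^0$. Estimates and limits are uniform in $e$.

\subsection{Convergence in a thin layer}

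\begin{prop}\label{prop:layer}
There exist $y_0,\kappa>0$ such that $\displaystyle\int_{\{0<y<y_0\}}e^{-\kappa|x'|}|\partial Q|^2\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
Let $\kappa\leq1$ and $y_0\leq\min(\ell_0,1/2)$ be small, and let $\eta=2^{-n}y_0$ with $n\geq1$. Unless indicated, the constants do not depend on these three parameters. In this proof the integrals are over $\{0<y<y_0\}$, and we set
\begin{gather*}
a=y+\eta\,,\qquad\omega=a^{-1/2}e^{-\kappa|x'|}\,,\qquad\E=\frac12\int\omega|\partial Q|^2\,,\\
P=\partial_tQ\,,\qquad q=\partial_yW=J+\partial_yQ\,,\qquad\Xi=(p-q)^2+|\nabla'W|^2\,.
\end{gather*}
Here $\partial_y=-e\cdot\nabla$, and $\nabla'$ is the gradient in $x'$. Note that $p-q=P-\partial_yQ$.

\paragraph{1- Derivation of the energy estimate.}
We apply \eqref{energy} with $\omega$ multiplied by a nonincreasing cutoff in $y$. The derivative of the cutoff contributes a nonpositive multiple of $\Xi$, which we discard. We use $\kappa|P||\nabla'W|\leq\Xi/(8a)+2\kappa^2aP^2$ and let the cutoff tend to $\ind_{y<y_0}$. In the sense of distributions in time,
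\begin{equation}\label{L1}
\frac{d\E}{dt}+\int\omega\Big(PN+\frac\Xi{8a}\Big)\leq2\kappa^2\int\omega aP^2\,.
\end{equation}
Let $Z=\{\rho<\theta/2\}$, and define
\[
\Gamma=(|\rho|+\rho^2+W_+)\ind_Z+P^2\ind_{Z^c}+\frac\Xi a\,,\qquad\mathcal T=\int\omega(\Gamma+a\ind_Z)\,.
\]
We claim that
\begin{equation}\label{L2}
PN+\frac\Xi{8a}\geq c\,\Gamma-C(W_-+Q^2)\,.
\end{equation}
On $Z^c$ we have $PN=(\rho-\nu-\mu Q)(h(\rho-\nu)-\mu^2Q)$, with $c\leq h\leq C$ by Lemma \ref{lem:chord}. Thus $PN\geq cP^2-CQ^2$.

On $Z$ we have $PN=(\nu-\rho+\mu Q)(-H(\rho)+\mu^2W)$. There $-H(\rho)$ is comparable to $|\rho|$, and $\nu-\rho$ is comparable to $1+|\rho|$. If $\mu|Q|\leq\theta/4$, we get
\[
PN\geq c(1+|\rho|)(|\rho|+W_+)-C(1+|\rho|)W_-\,,
\]
and we conclude with $W_-\leq|Q|$ and Young's inequality. If $\mu|Q|>\theta/4$, then $1+|W|\leq C|Q|$. In that case $PN\geq c\rho^2-CQ^2$ and $|\rho|+W_+\leq\rho^2+CQ^2$. This proves \eqref{L2}.

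We now bound the error terms. Since $Q$ vanishes at $y=0$, the Cauchy-Schwarz inequality gives $Q^2\leq2a^{1/2}\int_0^ya^{1/2}|\partial_yQ|^2dy'$. Hence $\int\omega Q^2\leq2y_0\int\omega a|\partial Q|^2$. On the other hand, $a|\partial Q|^2\leq a(3P^2+2\Xi)\leq C(\Gamma+a\ind_Z+Q^2)$. For small $y_0$ we deduce
\begin{equation}\label{L3}
\int\omega a|\partial Q|^2\leq C\mathcal T\,,\qquad\int\omega Q^2\leq Cy_0\mathcal T\,.
\end{equation}
On $Z^c$ we use $J\geq c$ to get
\begin{equation}\label{L4}
q\geq c-C|\partial_yQ|^2\geq c-C\Gamma\,.
\end{equation}
On $Z$ we have $q_-\leq\rho_-+\mu W_++\sqrt\Xi\leq C\Gamma+a$. Since $W_-\leq\int_0^yq_-\,dy'$ and $\omega$ decreases with $y$, it follows that $\int\omega W_-\leq Cy_0\mathcal T$. Altogether,
\begin{equation}\label{L5}
\frac{d\E}{dt}+c\int\omega\Gamma\leq C(y_0+\kappa^2)\mathcal T\,.
\end{equation}

\paragraph{2- Coercivity.}
It remains to bound the measure of $Z$ by the dissipation. Let $\ell\in\{\eta,2\eta,\dots,y_0/2\}$, $|x_0'|\leq R'$ and $B=\{0<y<2\ell,\ |x'-x_0'|<R\}$. We claim that, for $t$ large enough depending on $\eta$ and $R'$,
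\begin{equation}\label{box}
\ell\,\big|Z\cap B\cap\{y>\ell\}\big|\leq C\int_B\Gamma\,.
\end{equation}
Since $|B|\leq C\ell$, we may assume $\int_B\Gamma\leq\ell^2$. Then $\int_B\Xi\leq3\ell^3$ and $\int_B\sqrt\Xi\leq C\ell^2$. We have the pointwise bound
\[
q\geq c|\partial W|^2-C\big(\Gamma+\sqrt\Xi+|W|+W^2\big)\,.
\]
On $Z^c$ it follows from \eqref{L4} and $|\partial W|^2\leq C(1+\Gamma)$. On $Z$ it follows from $|q|\leq|\rho|+\mu|W|+\sqrt\Xi$ and $|\partial W|^2\leq C(\rho^2+W^2+\Xi)$.

Fix $y_1\in(\ell,2\ell)$ and integrate over $B_1=B\cap\{y<y_1\}$. Since $\int_{B_1}(|W|+W^2)\leq C\ell\int_{B_1}(1+q^2)$, Proposition \ref{prop:ign} yields, for small $y_0$,
\[
\int_{|x'-x_0'|<R}W(y_1,x')\,dx'=\int_{B_1}q\geq(c-C\ell)\int_{B_1}|\partial W|^2-C\ell^2\geq c\,\ell\,.
\]
So the mean of $W(y_1,\cdot)$ on this ball is at least $2c_1\ell$, for some $c_1>0$. By the Poincar\'e inequality, the part of the ball where $W(y_1,\cdot)<c_1\ell$ has measure at most $C\ell^{-2}\int|\nabla'W|^2dx'$. (It is empty if $d=1$.) Where $W\geq c_1\ell$, we have $\ell\ind_Z\leq W_+\ind_Z/c_1$. Integrating in $y_1$ gives \eqref{box}.

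We multiply \eqref{box} by $\ell^{-1/2}e^{-\kappa|x_0'|}$. We sum over $\ell$, and over balls covering $\{|x'|\leq R'\}$ with bounded overlap. At a given point, the sum of $\ell^{-1/2}$ over the dyadic $\ell\geq\max(\eta,y/2)$ is at most $Ca^{-1/2}$. The regions $\{y<\eta\}$ and $\{|x'|>R'\}$ contribute at most $C_\kappa\eta^{3/2}$ to $\int\omega a$, if $R'$ is large. Thus, for large $t$,
\[
\mathcal T\leq C\int\omega\Gamma+C_\kappa\eta^{3/2}\,.
\]

\paragraph{3- Conclusion.}
We fix $y_0$ and $\kappa$ small enough to absorb the right-hand side of \eqref{L5}. By \eqref{L3} we have $\mathcal T\geq c\eta\E$. Hence, for large $t$,
\[
\frac{d\E}{dt}+c\eta\,\E\leq C_\kappa\eta^{3/2}\,,\qquad\text{so that}\quad\limsup_{t\to\infty}\ \sup_e\ \E\leq C_\kappa\sqrt\eta\,.
\]
Since $\omega\geq e^{-\kappa|x'|}$ and $\eta$ is arbitrarily small, the proof is complete.
\end{proof}

\subsection{Convergence at bounded depth}

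\begin{prop}\label{prop:depth}
For all $Y,R'>0$ we have $\displaystyle\int_{\{0<y<Y,\ |x'|<R'\}}\big(Q^2+|\partial Q|^2\big)\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
Let $\tilde\rho=\rho-\nu$, $\tilde j=j-Je$ and $v=\tilde j-\tilde\rho e$. Take $\omega=e^{-\Lambda y-\kappa|x'|}$, with $\Lambda$ a large constant, and $\E=\frac12\int\omega(\tilde\rho^2+|\tilde j|^2)$. With $h$ given by Lemma \ref{lem:chord}, system \eqref{sys} yields
\begin{align*}
\frac{d\E}{dt}&\leq\int\omega\Big((\mu-h)\tilde\rho^2-\mu|\tilde j|^2-\frac\Lambda2|v|^2+\kappa|\tilde\rho||v|\Big)\\
&\leq\int\omega\Big(-h\tilde\rho^2+(2\mu+\kappa)|\tilde\rho||v|-\frac\Lambda2|v|^2\Big)\,.
\end{align*}
We have $h\geq0$ for $y>0$, and $h\geq k(\nu(y_0))>0$ for $y\geq y_0$. If $\Lambda$ is large, it follows that
\[
\frac{d\E}{dt}\leq-c\,\E+C\int_{\{0<y<y_0\}}\omega\tilde\rho^2\,.
\]
The last term tends to zero, by \eqref{Q} and Proposition \ref{prop:layer}. Hence $\E\to0$. We conclude with \eqref{Q} and $Q=\int_0^y\tilde j\cdot e\,dy'$.
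\end{proof}

\subsection{Convergence in the interior of the cone}

\begin{prop}\label{prop:bulk}
There exist $C,c>0$ such that, for all $t\geq0$ and $x_0\in\R^d$,
\[
\int_{B(x_0,1)}(\rho-1)^2+|j|^2\leq Ce^{-c(t-\dist(x_0,S))}\,.
\]
\end{prop}

\begin{proof}
Let $\omega=e^{-\kappa|x-x_0|}$, for a new small constant $\kappa$. For a small $\alpha>0$, define
\[
\E(t,x_0)=\frac12\int\omega\Big((\rho-1)^2+|j|^2+\alpha|\partial W|^2\Big)\,,\qquad\mathcal D=\int\omega\Big(F(\mu W)^2+|\partial W|^2\Big)\,.
\]

\paragraph{1- A uniform bound.}
We use \eqref{sys} and the equation $\Box W=F(\rho)-\mu p$:
\[
\frac{d\E}{dt}\leq\int\omega\Big((\rho-1)F(\rho)-\mu|j|^2+\alpha p\big(F(\rho)-\mu p\big)+\kappa|j|\big(|\rho-1|+\alpha|p|\big)\Big)\,.
\]
We have $F(\rho)^2\leq C(1-\rho)F(\rho)$ and $|F(\mu W)|\leq|F(\rho)|+C|p|$. For small $\alpha$ this gives, with constants independent of $\kappa$,
\begin{equation}\label{B1}
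\frac{d\E}{dt}\leq-c\,\mathcal D+C\kappa^2\E\,.
\end{equation}
Let $\vartheta$ be the continuous piecewise affine function equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$, and let $\Theta=\vartheta(\mu W)$. By \eqref{H1} and \eqref{H2}, $(m-1)^2\leq C(F(m)^2+\vartheta(m))$ for all $m\in\R$. Hence
\begin{equation}\label{B2}
\E\leq C\mathcal D+C\int\omega\Theta\,.
\end{equation}
Since $\Theta\leq1$, we deduce that $\E$ is bounded uniformly in $(t,x_0)$, provided $\kappa$ is small.

\paragraph{2- Decay of small energies.}
We use a weighted isoperimetric inequality of Cheeger type. Let $B=B(x_0,2d/\kappa)$ and $X=\kappa(x-x_0)/\max(2d,\kappa|x-x_0|)$. Then $|X|\leq1$ and $-\nabla\cdot(\omega X)\geq\frac\kappa2\omega-\kappa\ind_B$. Therefore
\[
\frac\kappa2\int\omega\Theta\leq\int\omega|\nabla\Theta|+\kappa\int_B\Theta\,.
\]
There is $\e_0=\e_0(\kappa)>0$ such that $\Theta$ vanishes on at least half of $B$ whenever $\E\leq\e_0$. The Poincar\'e inequality in $L^1$ then gives $\kappa\int_B\Theta\leq C\int\omega|\nabla\Theta|$. Since $F\geq c$ on $[1/4,1/2]$, we also have $|\nabla\Theta|\leq C(|\nabla W|^2+F(\mu W)^2)$. Together with \eqref{B2}, this shows that $\kappa\E\leq C\mathcal D$. We fix $\kappa$ small, and \eqref{B1} becomes
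\begin{equation}\label{B3}
\frac{d\E}{dt}\leq-c\kappa\,\E\qquad\text{whenever }\E\leq\e_0\,.
\end{equation}

\paragraph{3- Conclusion.}
By the first step, the region $|x-x_0|>R'$ contributes at most $\e_0/4$ to $\E$ if $R'$ is large. Choose $Y>2R'$ so large that $|\nu-1|+J$ is very small on $[Y/2-1,\infty)$. We apply Proposition \ref{prop:depth} with $e=x_0/|x_0|$, together with \eqref{dist}. We find $R_0$ such that
\[
\E\big(\dist(x_0,S)+Y,x_0\big)\leq\e_0/2\qquad\text{for }|x_0|\geq R_0\,.
\]
For these points, the result follows from \eqref{B3} and the uniform bound. For $|x_0|<R_0$ we use $\E(t,x_0)\leq e^{2\kappa R_0}\E(t,x_1)$, where $|x_1|=R_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $Y$ be large. If $t-\dist(x_0,S)\geq Y$, the integral in the statement is at most $Ce^{-cY}$, by Proposition \ref{prop:bulk} and the convergence of $(\nu,J)$ to $(1,0)$. If $t-\dist(x_0,S)<-1$, it vanishes.

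In the remaining range, $|x_0|\to\infty$ as $t\to\infty$, and we take $e=x_0/|x_0|$. On $B(x_0,1)$ we have $t-\dist(x,S)=y+o(1)$ by \eqref{dist}, and $x/|x|=e+o(1)$. The functions $\nu$ and $J$ are bounded, and Lipschitz on each side of $0$. Hence Proposition \ref{prop:depth} and \eqref{Q} show that the integral tends to zero, uniformly in this range. We conclude by letting $Y\to\infty$.
\end{proof}

\section{Global stability in dimension one: Proof of Theorem \ref{thm2}}\label{sec:1d}

We write $u=f^+$ and $w=f^-$, as functions of $t$ and $y=t+b-x$. They vanish for $y\leq0$, and \eqref{kin} becomes
\begin{equation}\label{uw}
\partial_tu=G(u,w)\,,\qquad(\partial_t+2\partial_y)w=G(w,u)\,,\qquad G(u,w)=\mu w-\frac12H(u+w)\,.
\end{equation}
For $w\in[0,1]$ we have $G(0,w)\geq0\geq G(1,w)$. Hence the square $[0,1]^2$ is invariant and the solution is global (see \cite{Hillen} for invariance principles of this kind).

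\paragraph{1- A cooperative minorant.}
There are $c_*,C_*>0$ such that, on $[0,1]^2$,
\begin{equation}\label{minor}
G(u,w)\geq c_*w-C_*u^2\,,\qquad\text{and, if }\theta>0\,,\quad G(u,w)\geq c_*u-C_*u^2\,.
\end{equation}
Since $G$ is bounded, it is enough to check this for small $u$. In that case $k(\rho)\leq\min(C\rho,\frac32\mu)$. Thus $H(\rho)\leq C(u+w)u+\frac32\mu w$, which gives the first bound. The second one follows from $k(\rho)\leq-c$ if $\rho\leq\theta/2$, and from the first one and $w\geq u$ otherwise.

Let $\eta\in(0,1]$. By \eqref{minor} and two iterations of the Duhamel formula,
\[
f^\pm(t,x)\geq c(t,\eta)\int_{x-t+\eta/2}^{x+t-\eta/2}\rho_0\,,\qquad t\geq1\,.
\]
By the assumptions on $\rho_0$, there is therefore a time $t_0$ at which $u$ and $w$ are bounded away from zero on $\{y\geq\eta\}$. The pair $(u,w)$ is a supersolution of the cooperative system
\[
\partial_tu=c_*w-C_*u^2\,,\qquad(\partial_t+2\partial_y)w=c_*u-C_*w^2\,.
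\]
Let $\varphi(y)=\min(1,\frac{c_*}8(y-\eta)_+)$. Then $(\alpha\varphi,\alpha\varphi^2)$ is a stationary subsolution of this system for all $0<\alpha\leq c_*/(2C_*)$. Hence, for some $\alpha=\alpha(\eta)>0$,
\begin{equation}\label{low}
u\geq\alpha\varphi\,,\qquad w\geq\alpha\varphi^2\qquad\text{for }t\geq t_0\,.
\end{equation}
Let $\underline u(y)$ and $\overline u(y)$ be the lower and upper limits of $u(t,y)$ as $t\to\infty$, and similarly for $w$. By \eqref{low}, $\underline u(y)>0$ for all $y>0$.

\paragraph{2- Convergence at bounded depth.}
Let $\tilde u=u-\nu^+$ and $\tilde w=w-\nu^-$. With $h$ as in Lemma \ref{lem:chord}, we have for $y>0$
\begin{equation}\label{diff}
\partial_t\tilde u=-\frac h2\tilde u+\Big(\mu-\frac h2\Big)\tilde w\,,\qquad(\partial_t+2\partial_y)\tilde w=\Big(\mu-\frac h2\Big)\tilde u-\frac h2\tilde w\,,\qquad\tilde w(t,0)=0\,.
\end{equation}
Let $\mathcal U(y)$, $\mathcal W(y)$ and $m(y)$ be the upper limits in time of $|\tilde u|$, $|\tilde w|$ and $|\mu-h/2|$. Let $h_*(y)\geq k(\nu(y))+c\,\underline u(y)$ be the lower limit of $h$. The first equation gives $\mathcal U\leq2m\mathcal W/h_*$. We integrate the second one along characteristics and use Fatou's lemma:
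\begin{equation}\label{volt}
\mathcal W(y)\leq\frac12\int_0^ym\,\mathcal U\,dy'\leq\int_0^y\frac{m^2}{h_*}\,\mathcal W\,dy'\,.
\end{equation}
If $\theta>0$, the second bound in \eqref{minor} gives $\underline u\geq c_*/C_*$. So $h_*\geq c$, and $\mathcal W=0$ by Gronwall's lemma.

If $\theta=0$, the kernel in \eqref{volt} is singular at $y=0$. In that case $H(\rho)\geq c\rho^2$ on $[0,2]$, so that \eqref{uw} gives $\overline u\leq C\sqrt{\overline w}$ and $\overline w\leq C\int_0^y\overline u$. Hence $\overline u\leq Cy$ and $\overline w\leq Cy^2$. Similarly, \eqref{minor} gives $\underline u\geq c\sqrt{\underline w}$ and $\underline w\geq c\int_0^y\underline u$ for $y\leq1$. Thus the \emph{positive} function $\Phi(y)=\int_0^y\underline u$ satisfies $\Phi'\geq c\sqrt\Phi$, which forces $\underline u\geq cy$.

By \eqref{front}, $k(\nu(y))\sim\mu^2y/2$ as $y\to0$. On a small interval $(0,y_1)$ we therefore have
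\[
m\leq\mu\,,\qquad h_*\geq\Big(\frac{\mu^2}2+c\Big)y\,,\qquad\mathcal W\leq Cy^2\,.
\]
Hence $m^2/h_*\leq\varkappa/y$ with $\varkappa<2$. By \eqref{volt}, the finite number $\sup_{(0,y_1)}\mathcal W/y^2$ is at most $\varkappa/2$ times itself, so it vanishes. For $y\geq y_1$ we have $h_*\geq k(\nu(y_1))>0$, and Gronwall's lemma gives $\mathcal W=0$ again.

In both cases $\mathcal U=0$. For $t\geq Y$, \eqref{diff} yields
\[
\sup_{y\leq Y}|\tilde w(t,y)|\leq C\int_0^Y\sup_{t'\geq t-Y}|\tilde u(t',y)|\,dy\,,
\]
which tends to zero by dominated convergence. Then $\tilde u\to0$ uniformly on $[\eta,Y]$, because $h\geq k(\nu(\eta))>0$ there.

\paragraph{3- The region far behind the edge.}
By \eqref{low}, $\rho\geq c$ for $t\geq t_0$ and $y$ larger than some $Y_0$. In this region $F(\rho)=-a\,(\rho-1)$, with $a(t,x)\geq c$. The functions $\hat f^\pm=f^\pm-\frac12$ satisfy
\[
(\partial_t\pm\partial_x)|\hat f^\pm|\leq-\frac{\mu+a}2|\hat f^\pm|+\frac{|\mu-a|}2|\hat f^\mp|\,.
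\]
The two coefficients add up to $-\min(\mu,a)\leq-c$. We compare with a decaying exponential in the largest backward light cone contained in the region, and we find
\begin{equation}\label{far}
|f^\pm-\tfrac12|\leq Ce^{-c\min(t,y)}\,.
\end{equation}
Since $|\nu^\pm-\frac12|\leq Ce^{-cy}$, this and the second step prove (a).

\paragraph{4- The edge.}
If $\theta=0$, then $H\geq0$ on $[0,2]$, so that $w\leq\mu y/2$ for $t\geq y/2$. For $y\leq1$ and $t\geq1$ we get $\partial_tu\leq Cy-cu^2$, whence $u\leq C(\sqrt y+1/t)$. Since $\nu^\pm$ are continuous at $0$, this and (a) prove (b).

Under the assumptions of (c), the first step and the second bound in \eqref{minor} give $u\geq c$ for all $y>0$ and $t\geq t_0$. Thus $h\geq2c_1>0$ there, and
\[
\partial_t|\tilde u|\leq-c_1|\tilde u|+C_1|\tilde w|\,,\qquad(\partial_t+2\partial_y)|\tilde w|\leq C_1|\tilde u|\,.
\]
For large $\Lambda$, the pair $e^{\Lambda y-c_1t/2}(2C_1/c_1,1)$ is a supersolution of this cooperative system. Hence $|\tilde u|+|\tilde w|\leq Ce^{-c_1t/4}$ for $y\leq c_1t/(4\Lambda)$. For larger $y$ we use \eqref{far}. This proves (c). \qed

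\end{document}
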